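# The W- and A-Hierarchies Are Strict Under Bounded-Depth Reductions, Even With Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dell, Roth, and Wellnitz sorted the hard cases of counting answers to conjunctive queries into three levels: #W[1], #W[2], and #A[2]. By Toda's theorem, the classical counterparts of these levels are interreducible. We prove, without any complexity assumption, that the parameterized levels are distinct under reductions computed by circuits whose depth is bounded in terms of the parameter. This holds even if the circuits contain Clique oracle gates. More generally, W[t+1] does not reduce to #A[t], and A[2] does not reduce to #W[t], for any t. Hence the W-hierarchy, the A-hierarchy, and their counting versions are strict under such reductions.

At the lowest level our bounds are tight. If clique detection is free, reducing a query of dominating star size $k$ to quantifier-free counting takes $n^{k\pm o(1)}$ gates. Constant-depth circuits for $k$-Dominating Set need $n^{k-o(1)}$ gates, even with Clique oracle gates. Finally, relative to an oracle, A[2] does not reduce to #W[P] even under unrestricted fixed-parameter Turing reductions. Thus no parameterized analogue of Toda's theorem has a relativizing proof.

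## 1 Introduction

A conjunctive query selects the tuples $(x_1,\dots,x_k)$ that satisfy a formula
$$\exists y_1\dots\exists y_\ell\,(a_1\wedge\dots\wedge a_m),$$
where the $a_i$ are atoms. Without quantified variables, the number of answers is a sum of products, and computing it reduces to counting cliques. With quantified variables, an answer must be counted once no matter how many witnesses it has. We ask whether this makes counting harder.

In classical complexity it does not. A single #P query handles any fixed number of quantifier alternations [26, 27]. In parameterized complexity, where the query is small and the database is large, alternation is believed to matter. This paper proves that it does, for a broad class of reductions.

### 1.1 Context and Previous Work

Durand, Chen, and Mengel [5, 12] determined which classes of conjunctive queries of bounded arity can be counted efficiently. Dell, Roth, and Wellnitz [10] refined the hard side of this classification using two parameters.

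- Bounded *dominating star size* (dss) makes the problem #W[1]-easy. Unbounded dss makes it #W[2]-hard.
- Unbounded *linked matching number* (lmn) makes it #A[2]-equivalent.

These are different cases only if no Toda-like theorem merges the three classes. The concluding section of [10] names the parameterized Toda problem as a fundamental open question, and asks whether A[2] reduces even to the larger class #W[P].

For a fixed query, [10] derives a lower bound of $n^{\mathsf{dss}-\varepsilon}$ from the Strong Exponential Time Hypothesis, via the bound for Dominating Set in [21]. A refutation of the Exponential Time Hypothesis has recently been announced [20]. It would also refute the bounded-width hypothesis stated in [10], although the argument there works with unbounded clause width too. None of our results depends on these hypotheses or on their refutation.

Downey, Fellows, and Regan [11] related the W-hierarchy to bounded-depth circuits. Rossman [22] proved that constant-depth circuits for $k$-Clique have size $n^{\Omega(k)}$, and a standard reduction transfers this to Dominating Set. See [2, 7, 19] for extensions. For Orthogonal Vectors, lower bounds are known for formulas and branching programs [18] and for restricted depth-three circuits [9].

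These results say that certain problems are hard for shallow circuits. They do not say that one hard problem fails to reduce to another, because a reduction may increase the parameter arbitrarily. We know of no earlier separation of this kind for the W- or A-hierarchy.

### 1.2 Our contributions

We use nonuniform circuits whose depth may be any function of the parameter. A single gate may evaluate an existential sentence on a structure described by earlier wires. In particular, it may detect a clique whose size is any function of the parameter.

After the circuit has run, a reduction asks counting queries. It *recovers* its result in one of two ways: as a linear combination of polynomially many answers, or as an arbitrary function of $n^{o(1)}$ answers. Section 2 has the formal definitions.

Gadget constructions, graph products, interpolation, and color coding [3] are all available in this model. Toda's classical theorem can also be carried out by such a reduction: it needs one #SAT query, which can be a projection of the input.

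#### Data Complexity

A *quantum query* is a linear combination of conjunctive queries. By [6, 10], quantum queries express all existential positive formulas on graphs, also with inequalities and negated atoms on the free variables. A *depth-0 count* is a sum of polynomially many Boolean functions, each reading a constant number of wires. The number of $\ell$-cliques in a computed graph is an example.

**Theorem 1.** Let $Q$ be a quantum query with $\mathsf{dss}(Q)=k\ge1$. On $n$-vertex graphs, the number of answers to $Q$ is a linear combination of depth-0 counts over a circuit with $O(n^k)$ gates. For no $\varepsilon>0$ can it be recovered from depth-0 counts over a circuit with $n^{k-\varepsilon}$ gates.

In database terms, suppose that existential subqueries and the final aggregation are free and only materialized views are charged. Then the exponent of every query is exactly its dominating star size. The same proof gives a tight bound for two decision problems.

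**Theorem 2.** Let $k\ge1$ and $\varepsilon,\delta>0$. No circuit with $n^{k-\varepsilon}$ gates decides $k$-Dominating Set on $n$-vertex graphs, or $k$-Orthogonal Vectors on $n$ vectors per list in dimension $n^\delta$. Moreover, $n^{o(1)}$ depth-0 counts over such a circuit do not determine the answer.

So Dominating Set has no bounded-depth Turing reduction to Clique.

#### Parameterized Complexity

Write $\mathrm{MC}(\Phi)$ and $\#\mathrm{MC}(\Phi)$ for model checking and answer counting with formulas from $\Phi$. The standard problems for W[t], A[t], #W[t], and #A[t] are, respectively,
$$\mathrm{MC}(\Sigma_{t,1}),\quad \mathrm{MC}(\Sigma_t),\quad \#\mathrm{MC}(\Pi_{t-1,1}),\quad \#\mathrm{MC}(\Pi_{t-1}).$$

**Theorem 3.** For every $t\ge1$, neither $\mathrm{MC}(\Sigma_{t+1,1})$ nor $\#\mathrm{MC}(\Pi_{t,1})$ has a bounded-depth reduction to $\#\mathrm{MC}(\Pi_{t-1})$.

Since $\Sigma_{t,1}\subseteq\Sigma_t$, all four hierarchies are strict under bounded-depth reductions. Next, the second level of the A-hierarchy escapes every level of the #W-hierarchy.

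**Theorem 4.** Let $t\ge1$, and let $\Delta$ be a class of minimal conjunctive queries on graphs.

1. $\mathrm{MC}(\Sigma_2)$ has no bounded-depth reduction to $\#\mathrm{MC}(\Pi_{t-1,1})$.
2. Counting answers to $\Delta$ has a bounded-depth reduction to $\#\mathrm{MC}(\Pi_0)$ if and only if $\Delta$ has bounded dss.
3. If $\Delta$ has unbounded lmn, then counting its answers has no bounded-depth reduction to $\#\mathrm{MC}(\Pi_{t-1,1})$. In particular, it has none to counting dominating sets.

These theorems do not separate the classes under unrestricted reductions. Doing so for W[1] and W[2] would prove P ≠ NP. For unrestricted reductions we prove a relativized result. Given a set $O$, let $P_O$ be the following problem: on input $n$ in unary and parameter $k$, decide whether
$$\exists x\in[n]^k\ \forall y\in[n]^k:\ (n,x,y)\in O .$$
This problem is in $\mathrm A[2]^O$ under the machine characterization of [8].

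**Theorem 5.** There is a set $O$ such that $P_O$ has no fixed-parameter Turing reduction to a problem in $\#\mathrm W[\mathrm P]^O$. This holds even if the reduction has access to $O$ and is randomized with bounded error.

### 1.3 Techniques and Overview

#### Essential sets

We plant a structure in a random input and show that each gate depends on only a few planted bits. The strategy is Rossman's [22]: a large dependency must be assembled from medium-sized ones, and these are rare.

We add two ideas. First, we track the *first true term* of a gate instead of its value. This lets us treat an oracle call as one gate, although it has far more terms than the circuit has gates. Second, our planted structure has unboundedly many bits, and constantly many of them almost determine its location. This gives the exact exponent $k$. The resulting restriction theorem is proved in Section 3 and applied to queries in Section 4.

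#### Alternation and counting

After the restriction, the reduction is essentially gone and we face the oracle itself. In Section 5 we remove its quantifiers one at a time, using a simple form of the block restrictions of Sipser and Håstad [15, 25] and the projections of [23]. In Section 6 we hide cliques from many small circuits at once.

In both cases the counting queries become polynomials of constant degree. Multiparty communication then finishes the proof, following Håstad and Goldmann [17]; see [4] for related lower bounds. Section 7 combines this last step with an argument in the style of multi-switching lemmas [16].

## 2 Preliminaries

Throughout, $n$ is large. A *constant* may depend on the query or the parameter, but not on $n$. *Polynomial* means $n^{O(1)}$ in this sense. A *$J$-junta* is a function that depends on at most $J$ variables.

#### Queries

We use the terminology of [10]. A query $(H,X)$ is a graph $H$ with a set $X$ of free vertices. Its answers in $G$ are the maps $X\to V(G)$ that extend to homomorphisms $H\to G$. Their number is $\mathsf{ans}(H,X;G)$.

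Two queries are *equivalent* if these numbers agree for all $G$. A query is *minimal* if it is subgraph-minimal in its equivalence class. Its dss is the largest number of neighbors that a component of $H-X$ has in $X$. Its lmn is the size of a largest matching from $X$ into a node-well-linked set of $H-X$.

A quantum query is a linear combination, with nonzero coefficients, of pairwise inequivalent minimal queries, called its *constituents*. Its dss is the maximum over the constituents.

A graph is *$H$-colored* if it comes with a homomorphism to $H$. Then $\mathsf{cp}(H,X;G)$ counts the answers that extend to a homomorphism sending every vertex into its own color class.

A query $(H_0,X_0)$ is a *minor* of $(H,X)$ if $H$ has disjoint connected branch sets $\beta(v)$, for $v\in V(H_0)$, with two properties. Every edge of $H_0$ is represented by an edge between the corresponding branch sets. Moreover, $\beta(v)$ meets $X$ exactly when $v\in X_0$.

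The *$g$-grate* has quantified vertices $y_{ij}$ for $1\le i\le j\le g$, joined as in a grid. It has one free vertex $x_i$ attached to each $y_{ii}$.

**Fact 6** ([10]; see also [6]).

1. If $(H,X)$ is minimal, then every endomorphism of $H$ that permutes $X$ is an automorphism.
2. The functions $\mathsf{ans}(H,X;\cdot)$ of pairwise inequivalent minimal queries are linearly independent.
3. A class of unbounded lmn contains arbitrarily large grates as minors.

#### Formulas

$\Sigma_t$ and $\Pi_t$ are the prenex formulas with $t$ alternating quantifier blocks, starting with $\exists$ and $\forall$, respectively. In $\Sigma_{t,1}$, every block after the first has one variable. In $\Pi_{t,1}$, every block has one variable. The problem $\#\mathrm{MC}$ counts satisfying assignments to the free variables. Relations are given by truth tables. See [13] for the corresponding complexity classes.

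#### Circuits and reductions

A *wire* is a constant, an input, a gate, or the negation of one of these. A *gate* is a disjunction of polynomially many *terms*, each a conjunction of a constant number of earlier wires. A *circuit* has constant depth and polynomially many inputs and gates. Inputs are not counted as gates.

A circuit is *ordinary* if every term is a single wire. Ordinary circuits are the usual $\mathrm{AC}^0$ circuits. Every circuit can be expanded into an ordinary one, at a polynomial cost.

A *depth-$j$ count* over a circuit is a sum of polynomially many Boolean functions. Each summand is computed by $j$ layers of AND and OR gates of polynomial fan-in, placed on top of functions that read constantly many wires. If the tables of a structure of polynomial size are wires, then the number of answers to a fixed $\Pi_j$ formula is a depth-$j$ count.

A function is *recovered* from a family of counts if one of the following holds for all large $n$.

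- **(L)** The family has polynomial size, and the function is a real linear combination of its members.
- **(F)** The family has $n^{o(1)}$ members, and their values determine the function.

For decision problems we use only (F).

A *bounded-depth reduction* to $\#\mathrm{MC}(\Phi)$ has a fixed exponent $c$. For each parameter value it has a finite set of formulas from $\Phi$ and a family of circuits with at most $n^c$ gates. The wires describe structures with at most $n^c$ elements. The result is recovered from the numbers of answers to those formulas in those structures.

This includes the usual many-one para-$\mathrm{AC}^0$ reductions to Clique, to Dominating Set, and to model checking of bounded arity. If the output formula depends on the input, we ask all of the finitely many candidates, and the bits naming the right one are further counts. If the output universe varies, a unary relation marks the elements in use.

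#### Two tools

We use the following standard consequence of the switching lemma.

**Fact 7** ([1, 14, 15]). Fix bounds on the depth and on the polynomial size of an ordinary circuit, and fix $\eta,K>0$. There is a constant $J$ with the following property. Leave each input free with probability $n^{-\eta}$, and otherwise set it to a uniform bit, independently. Then the output becomes a $J$-junta with probability at least $1-n^{-K}$.

For an $M\times r$ array $v$ of bits, let
$$f_{M,r}(v)=\sum_{a=1}^M\prod_{j=1}^r v_{a,j}.$$
In the number-on-the-forehead model there are $r$ players, and player $j$ sees all of $v$ except column $j$.

**Fact 8** (Sherstov [24]). For fixed $r\ge2$, deciding whether $f_{M,r}(v)>0$ with bounded error takes $\Omega(\sqrt M)$ bits of communication.

**Lemma 9.** Let $r>D\ge1$ be constants, and let $M\ge n^{\Omega(1)}$. Consider functions that are sums of polynomially many Boolean $D$-juntas. Then $f_{M,r}$ is not a linear combination of such functions, and $n^{o(1)}$ of them do not determine whether $f_{M,r}>0$.

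*Proof.* The first claim holds because $f_{M,r}$ has degree $r>D$. For the second, each $D$-junta misses some column, so some player can evaluate it. To compute a sum, each player announces the total of the juntas assigned to them, using $O(\log n)$ bits. Computing $n^{o(1)}$ sums therefore takes $n^{o(1)}$ bits, which contradicts Fact 8. ∎

## 3 Essential sets and a restriction theorem

Fix a point $z\in\{0,1\}^\Omega$, and let $z^S$ be $z$ with the bits in $S$ flipped. For a function $\varphi$ and a set $Y\subseteq\Omega$, let $\mathrm{rel}(\varphi,Y)$ be the set of coordinates on which $\varphi$ depends within the subcube $\{z^S:S\subseteq Y\}$. Call $T$ *essential* for $\varphi$ if $\mathrm{rel}(\varphi,T)=T$.

The set $R=\mathrm{rel}(\varphi,Y)$ grows with $Y$. It satisfies $\varphi(z^S)=\varphi(z^{S\cap R})$ for all $S\subseteq Y$. It follows that $R$ is itself essential.

Order the terms of each gate $g$. The *witness function* $\varphi_g$ returns the index of the first true term, or $\infty$ if there is none. It determines $g$. Its value has $O(\log n)$ bits, each computed by an ordinary circuit.

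### 3.1 Essential Sets Are Rare

**Lemma 10.** Let the bits of $z$ be independent and equal to 1 with probability $\theta\le1/2$. Give a set $T$ the weight $\theta^{\#\{e\in T\,:\,z_e=0\}}$. Fix constants $j,\eta,K>0$ and a gate $g$. With probability at least $1-n^{-K}$, the essential sets for $\varphi_g$ of size at most $j$ have total weight at most $n^\eta$.

*Proof.* Let $W(z)$ be this total weight, and put $q=n^{-\eta/(4j)}$. Sample $z$ as follows. Each coordinate is *active* with probability $2\theta$. Inactive coordinates are 0, and active coordinates are uniform bits. In addition, each active coordinate is declared *free* with probability $q$.

Let $N$ count the essential sets of size at most $j$ that consist of free coordinates. Given $z$, the coordinates are free independently. The probability is $q$ if $z_e=1$, and at least $q\theta$ if $z_e=0$. Hence $\mathbb E[N\mid z]\ge q^jW(z)$.

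Now condition on the active set, and fix every non-free coordinate to its value in $z$. This is a random restriction as in Fact 7. Each set counted by $N$ consists of variables on which the restricted $\varphi_g$ depends. Apply Fact 7 to each bit of $\varphi_g$. Except with probability $n^{-K'}$, there are only $O(\log n)$ such variables, and the constant $K'$ may be as large as we like.

Since $N$ is always polynomially bounded, $\mathbb E[N^h]\le n^{o(1)}$ for every constant $h$. Jensen's inequality gives
$$\mathbb E[W^h]\le q^{-jh}\,\mathbb E[N^h]\le n^{\eta h/2}.$$
By Markov's inequality, $W>n^\eta$ has probability at most $n^{-\eta h/2}$. Take $h\ge2K/\eta$. ∎

### 3.2 Excluding Medium-sized Essential Sets

**Lemma 11.** Let $s,w\ge1$, and consider a circuit in which every term has at most $w$ wires. Suppose no witness function has an essential set $T\subseteq Y$ with $s<|T|\le(w+1)s$. Then every wire is an $s$-junta on the subcube $\{z^S:S\subseteq Y\}$.

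*Proof.* The claim is clear for inputs. Let $g$ be a gate, and assume the claim for all earlier wires. Then each term of $g$ depends on at most $ws$ coordinates of $Y$.

Write $\varphi=\varphi_g$. Choose $T\subseteq Y$ inclusion-maximal among the essential sets for $\varphi$ of size at most $s$. We show that $\varphi(z^S)=\varphi(z^{S\cap T})$ for every $S\subseteq Y$.

Suppose this fails for some $S$, and let $i$ be the smaller of the two values. Term $i$ is true at exactly one of the points $z^S$ and $z^{S\cap T}$. Let $U\subseteq Y$ be the set of coordinates on which this term depends, and put $S'=S\cap(T\cup U)$. Term $i$ has the same value at $z^{S'}$ as at $z^S$. There are two cases.

- If term $i$ is true at $z^{S'}$, then $\varphi(z^{S'})\le i<\varphi(z^{S\cap T})$.
- If term $i$ is false at $z^{S'}$, then $\varphi(z^{S'})\ne i=\varphi(z^{S\cap T})$.

Since $S'\cap T=S\cap T$, in both cases $\mathrm{rel}(\varphi,T\cup U)$ properly contains $T$. This set is essential and has at most $(w+1)s$ elements. By assumption it has at most $s$ elements, which contradicts the maximality of $T$. ∎

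### 3.3 Hiding Tuples From a Circuit

Fix $k\ge1$ and $0<\delta\le1$, and put $\mu=\lfloor n^{\delta/2}\rfloor$. We consider Boolean matrices with rows $(i,u)\in[k]\times[n]$. The columns are divided into $B\le n^{\delta/2}$ *blocks* of $\mu$ columns each.

A tuple $x\in[n]^k$ selects the rows $(i,x_i)$. A column is *common* to $x$ if it is 1 in all selected rows. Let $\omega_b(x)=1$ if block $b$ has a column common to $x$, and $\omega_b(x)=0$ otherwise.

**Theorem 12.** Let $0<\varepsilon\le1$ and $M=\lfloor n^{\varepsilon/3}\rfloor$. Consider a circuit on such matrices with at most $n^{k-\varepsilon}$ gates. There are distinct tuples $x^1,\dots,x^M$ and a restriction of the matrix that leaves only entries $w_{a,b}$, for $a\in[M]$ and $b\in[B]$, free, such that:

1. $\omega_b(x^a)=w_{a,b}$ for all $a$ and $b$;
2. $\omega_b(x)=1$ for every other tuple $x$ and every $b$;
3. every wire is an $s$-junta, where $s=2k\lceil16k/\delta\rceil$.

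*Proof.* Put $s_0=\lceil16k/\delta\rceil$ and $\theta=\mu^{-1/(2k)}$. Let $w$ bound the number of wires in a term. Choose a matrix $z$ whose entries are independently 1 with probability $\theta$. With probability $1-o(1)$, it has the following three properties.

**(a)** For any $s_0$ columns, fewer than $s_0$ rows are 1 on all of them. Indeed, $\theta^{s_0}=O(n^{-4})$, so the failure probability is at most $n^{s_0}(kn)^{s_0}\theta^{s_0^2}=o(1)$.

**(b)** For every tuple $x$, every row not selected by $x$, and every block, some column of the block is common to $x$ and is 0 in that row. Each of these polynomially many events fails with probability at most $(1-\theta^k/2)^\mu\le e^{-\sqrt\mu/2}$.

**(c)** Every witness function has at most $n^{\varepsilon/3}$ essential sets of size at most $(w+1)s$ that consist of 1-entries. This follows from Lemma 10, since such sets have weight 1.

Fix such a matrix $z$. For a tuple $x$, let $Y(x)$ be the set of entries of row $(1,x_1)$ that lie in columns common to $x$. These are all 1-entries. Choose $x^1,\dots,x^M$ independently and uniformly, and put $Y=\bigcup_aY(x^a)$. Let $\mathcal D$ be the event that their first coordinates are distinct. It has probability $1-o(1)$, because $M^2=o(n)$.

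Fix a set $T$ of more than $s=2ks_0$ entries. We claim that
$$\Pr[\mathcal D\text{ and }T\subseteq Y]=O(Mn^{-k}).$$
If $T$ meets at least $2k$ rows, then all these rows must have the form $(1,x^a_1)$. This has probability at most $(M/n)^{2k}\le n^{-k}$. Otherwise some row contains $s_0$ entries of $T$. On $\mathcal D$, these entries must lie in a single set $Y(x^a)$. By (a), their columns are common to at most $s_0^k$ tuples, which gives probability at most $Ms_0^kn^{-k}$. The claim follows.

By (c), the probability that $\mathcal D$ holds and $Y$ contains an essential set of some witness function, with size in $(s,(w+1)s]$, is at most
$$n^{k-\varepsilon}\cdot n^{\varepsilon/3}\cdot O(n^{\varepsilon/3-k})=o(1).$$
Fix tuples for which $\mathcal D$ holds and no such set exists. By Lemma 11, every wire is an $s$-junta once the entries outside $Y$ are fixed as in $z$.

By (b), each $Y(x^a)$ meets each block $b$. Keep one entry of this intersection as the variable $w_{a,b}$, and set all remaining entries of $Y$ to 0. This gives properties 1 and 3.

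For property 2, let $x$ be another tuple. If $x_1$ differs from every $x^a_1$, then its rows are unchanged and (b) applies. If $x_1=x^a_1$, then $x_i\ne x^a_i$ for some $i\ge2$. By (b), every block has a column that is common to $x$ and is 0 in row $(i,x^a_i)$. This column was not common to $x^a$, so it is still common to $x$ after the restriction. ∎

## 4 The data complexity of graphical conjunctive queries

### 4.1 Dominating Sets and Orthogonal Vectors

A tuple is *orthogonal* if it has no common column. Apply Theorem 12 with $B=\lfloor n^{\delta/2}\rfloor$. Under the restriction, the number of orthogonal tuples is
$$\sum_{a=1}^M\prod_{b=1}^B(1-w_{a,b}).\tag{1}$$
Every depth-0 count becomes a sum of polynomially many $D$-juntas, for a constant $D$. Put $r=D+1$, and set $w_{a,b}=0$ for $b>r$. After negating the variables, (1) becomes $f_{M,r}$. Lemma 9 therefore gives the following.

**Lemma 13.** The number of orthogonal tuples cannot be recovered from depth-0 counts over a circuit with $n^{k-\varepsilon}$ gates. Moreover, $n^{o(1)}$ such counts do not determine whether an orthogonal tuple exists.

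*Proof of Theorem 2.* We may assume $\varepsilon,\delta\le1$. The statement for Orthogonal Vectors is Lemma 13, after padding with zero columns. Note that the output of a circuit is itself a depth-0 count.

For Dominating Set, create one vertex for each row and each column. Join a row to a column if their entry is 0. For each $i$, make the rows $(i,\cdot)$ a clique, and add two nonadjacent vertices whose neighborhood is this clique.

A dominating set of size $k$ must consist of one row from each clique. Such a set dominates all columns exactly when its tuple is orthogonal. The graph has $O(n)$ vertices, and its adjacency bits are wires. So Lemma 13 applies, with $\varepsilon/2$ in place of $\varepsilon$. ∎

### 4.2 From Colored Minors to Quantum Queries

The next lemma collects reductions from [6, 10]. We give the constructions to show that they need no gates.

**Lemma 14.** Let $(H_0,X_0)$ be a minor of a constituent $(H,X)$ of a quantum query $Q$. Consider $H_0$-colored graphs $G$ with fixed nonempty color classes of size at most $n$. Then $\mathsf{cp}(H_0,X_0;G)$ is a fixed linear combination of constantly many numbers $\mathsf{ans}(Q;G_i)$. Each $G_i$ has $O(n)$ vertices, and each of its adjacency bits is a constant or an adjacency bit of $G$.

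*Proof.* We first build an $H$-colored graph $G'$. For $u\in\beta(v)$, the class of $u$ is a copy of the class of $v$ in $G$. Vertices of $H$ outside all branch sets get singleton classes. For each edge of $H$, we join the two classes as follows.

- If the edge lies inside a branch set, we use the identity matching.
- If it joins $\beta(v)$ and $\beta(v')$ with $vv'\in E(H_0)$, we copy the edges of $G$.
- Otherwise, we join the classes completely.

A color-preserving homomorphism chooses one vertex of $G$ for each branch set. Hence $\mathsf{cp}(H,X;G')=\mathsf{cp}(H_0,X_0;G)$.

Next, replace every vertex of color $u$ by $\zeta_u$ twins. The number of answers to $(H,X)$ in the resulting graph is a polynomial of degree at most $|X|$ in the $\zeta_u$. Interpolation expresses its coefficient of $\prod_{x\in X}\zeta_x$ as a fixed linear combination of constantly many values.

This coefficient counts the answers in $G'$ whose colors permute $X$. By Fact 6(1), such an answer is, in a unique way, an answer counted by $\mathsf{cp}$ composed with a permutation of $X$ that extends to an automorphism of $H$. So the coefficient is a fixed positive multiple of $\mathsf{cp}(H,X;G')$.

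Finally, for the tensor product of graphs, every query satisfies $\mathsf{ans}(G''\times F)=\mathsf{ans}(G'')\,\mathsf{ans}(F)$. By Fact 6(2), a fixed linear combination over finitely many graphs $F$ extracts $\mathsf{ans}(H,X;G'')$ from the numbers $\mathsf{ans}(Q;G''\times F)$. ∎

*Proof of Theorem 1.* For the upper bound, consider a constituent $(H,X)$. Use one gate for each component of $H-X$ and each assignment to its at most $k$ neighbors. The gate tests whether the assignment extends to the component. This takes $O(n^k)$ gates. Whether a map $X\to V(G)$ is an answer now depends on constantly many wires. So the number of answers is a depth-0 count.

For the lower bound, some constituent has as a minor the star with $k$ free leaves and a quantified center. Regard a matrix as a graph colored by this star. Its $\mathsf{cp}$-count is $n^k$ minus the number of orthogonal tuples. If $Q$ could be recovered using $n^{k-\varepsilon}$ gates, Lemma 14 would recover this number using $O(n^{k-\varepsilon})$ gates. This contradicts Lemma 13. ∎

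## 5 Strictness of the hierarchies

### 5.1 Removing One Layer

A *layered formula* is a monotone read-once formula of polynomial size with alternating layers of AND and OR gates and all leaves at the same depth. A *substitution* replaces variables by constants or by new variables.

**Lemma 15.** Let $F$ be a layered formula of depth at least 3 in which every fan-in is at least $n^\gamma$, for a constant $\gamma>0$. Let $\mathcal F$ be a family of polynomially many DNFs and CNFs of constant width in its variables. There is a substitution with the following effects.

- Every member of $\mathcal F$ becomes an $O(1)$-junta.
- The bottom layer of $F$ disappears, and the layer above it keeps fan-in at least $n^{\gamma/3}$.
- All other layers are unchanged.

*Proof.* By duality, assume that the bottom gates are ANDs. Call the variable set of a bottom gate a *group*. Independently, make each group *alive* with probability $q=n^{-\gamma/2}$, and *mark* each variable with probability $1/2$.

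Set unmarked variables to 1. Set marked variables of dead groups to 0. Replace the marked variables of an alive group by one new variable belonging to that group.

With probability $1-o(1)$, every group has a marked variable, and every OR gate of the next layer has at least $n^{\gamma/3}$ alive children. Then $F$ has the required form.

It remains to prove the following claim: for all constants $w$ and $K$, a DNF of width $w$ becomes an $O(1)$-junta with probability at least $1-n^{-K}$. CNFs then follow by negation, and a union bound finishes the proof.

We use induction on $w$. We may discard contradictory terms, and we may assume that no term is empty. Take a maximal family of terms that meet pairwise disjoint sets of groups. Each of these terms becomes identically true with probability at least $4^{-w}$, independently of the others. If the family has at least $\log^2n$ terms, then the DNF becomes constant except with probability $n^{-\omega(1)}$.

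Otherwise, some set $\mathcal B$ of at most $w\log^2n$ groups meets every term. For a large constant $h$, the probability that $h$ or more of these groups are alive is at most $(qw\log^2n)^h\le n^{-K-1}$. Condition on all random choices inside $\mathcal B$, with fewer than $h$ groups alive. Each assignment to their new variables leaves a DNF of width at most $w-1$ on the other groups. Apply the induction hypothesis, with $K+1$, to these at most $2^h$ DNFs. ∎

### 5.2 Proof of Theorem 3

Suppose there is a reduction with exponent $c$. Put $k=c+1$, $\delta=\varepsilon=1$, and $p=\lfloor n^{1/(4t)}\rfloor$. Index the blocks of the matrix by $\{0\}\cup[p]^t$. For a tuple $x$, consider the condition
$$\neg\omega_0(x)\ \wedge\ \bigwedge_{u_1\in[p]}\ \bigvee_{u_2\in[p]}\cdots\ \lambda_{u_1\dots u_t}(x),\tag{2}$$
which has $t$ alternating connectives. Here $\lambda_u=\neg\omega_u$ if $t$ is odd, and $\lambda_u=\omega_u$ if $t$ is even.

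Condition (2) is expressed by a $\Pi_{t,1}$ formula over the universe $[n]$:
$$\forall y_1\exists y_2\cdots Qy_t\ \Big[\neg\bigwedge_{i\le k}S_i(x_i,y_1)\ \wedge\ (\neg)\bigwedge_{i\le k}R_i(x_i,y_1,\dots,y_t)\Big].$$
The second negation is present when $t$ is odd. In $S_i$, the variable $y_1$ names a column of block 0. In $R_i$, each $y_j$ with $j<t$ names $u_j$, while $y_t$ names both $u_t$ and a column of block $u$. We use fixed surjections from $[n]$ for these names, which is possible since $p\mu\le n$.

Both $S_i$ and $R_i$ read the named column in row $(i,x_i)$. So their tables are entries of the matrix. Quantifying $x$ existentially gives a $\Sigma_{t+1,1}$ sentence.

Apply Theorem 12 to the circuit of the reduction, and set $w_{a,0}=0$ for all $a$. Every tuple other than the $x^a$ fails (2). After negating variables if $t$ is odd, the sentence becomes a layered formula of depth $t+1$ with polynomially large fan-ins. Its top gate is an OR with $M$ children. The number of true children is the number of tuples that satisfy (2).

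The queries of the reduction are depth-$(t-1)$ counts, and their bottom functions are now $O(1)$-juntas. So the gates in their lowest layer compute DNFs and CNFs of constant width. Lemma 15 turns all these gates into $O(1)$-juntas and removes one layer of our formula.

After $t-1$ such steps, every query is a sum of polynomially many $D$-juntas, for a constant $D$. Our formula is then an OR of $M$ ANDs of unbounded fan-in. Keep $r=D+1$ variables of each AND, and set the others to 1. The number of tuples satisfying (2) is now $f_{M,r}$. Lemma 9 gives a contradiction for both the counting problem and the decision problem. ∎

## 6 Query classes with large linked matchings

A #W[t] query evaluates one small circuit for each tuple that it counts. There may be far more than $n^k$ such circuits, so Theorem 12 does not apply to their union. We therefore hide cliques from each of them separately.

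### 6.1 Hiding Cliques From Many Circuits

**Lemma 16.** For an integer $c\ge1$, put $s=(c+4)^2$, $\ell=6s+1$, and $M'=\lfloor m^{1/(4s)}\rfloor$. Let the inputs be the possible edges of $\ell$-partite graphs $\Gamma_1,\dots,\Gamma_{M'}$ with $m$ vertices per class. Let $\mathcal C$ be a family of at most $m^K$ ordinary circuits of constant depth, each with at most $m^c$ gates, where $K\ge1$ is an integer.

For every constant $r$ and all large $m$, there is a substitution by constants and variables $v_{a,j}$ such that:

1. $\Gamma_a$ has an $\ell$-clique if and only if $\bigvee_{j\le r}v_{a,j}$ holds;
2. the output of every circuit in $\mathcal C$ is a $D$-junta, where $D=2sK+s2^{2sK}$.

The important point is that $D$ does not depend on $r$.

*Proof.* Let $z$ contain each edge independently with probability $\theta=m^{-1/(2s)}$. Independently of $z$, plant $r$ cliques in each $\Gamma_a$, each by choosing one uniform vertex from every class. Let $Y$ be the set of planted edges.

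With probability $1-o(1)$, the planted cliques are vertex-disjoint. We claim that, with probability $1-o(1)$, they are also the only $\ell$-cliques in $z\cup Y$. Note that $\theta^{\ell-1}=m^{-3}$. In one graph, the expected number of cliques with exactly $j<\ell$ planted vertices is
$$O\big(m^{\ell-j}\,\theta^{(\ell-j)(\ell+j-1)/2}\big)=O(m^{-1/2}).$$
Any other unplanted clique takes its vertices from at least two planted cliques, so it needs at least $\ell-1$ edges of $z$. The expected number of these is $O(m^{-3})$. Summing over the $M'$ graphs proves the claim.

Consider all circuits obtained from members of $\mathcal C$ by hardwiring at most $2sK\ell^2$ inputs. There are polynomially many. By Lemma 10, with probability $1-o(1)$, each of their witness functions has at most $\theta^{-2s}m^{1/2}=m^{3/2}$ essential sets of size at most $2s$. Condition on a point $z$ with this property.

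A *chain* for $C\in\mathcal C$ is a sequence $I_1,I_2,\dots$ of disjoint sets of indices of planted cliques, each of size at most $2s$, with the following property for every $h$. For some hardwiring of the edges of the cliques in $I_1\cup\dots\cup I_{h-1}$, some witness function of $C$ has an essential set $T$ with $s<|T|\le2s$ that is covered by the cliques in $I_h$.

Fix the sets $I_1,\dots,I_K$, and expose the placements of their cliques in this order. At each step there are $O(1)$ hardwirings, and hence $O(m^{c+3/2})$ candidates for $T$. Each candidate has more than $s$ edges, so it spans at least $c+4$ vertices. The newly exposed cliques cover these vertices with probability $O(m^{-c-4})$. Thus each step succeeds with conditional probability $O(m^{-5/2})$.

There are at most $(M'r+1)^{2s}=O(m^{1/2})$ choices for each $I_h$. So the probability that some $C\in\mathcal C$ has a chain of length $K$ is
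$$m^K\cdot O(m^{-2K})=o(1).$$
Fix $z$ and the planted cliques so that none of these bad events occurs.

For $C\in\mathcal C$, let $I$ be the union of a maximal chain. Then $|I|\le2sK$. Hardwire the edges of the cliques in $I$ arbitrarily. No witness function now has an essential set in $Y$ with size in $(s,2s]$. Such a set would avoid the hardwired edges, so it would extend the chain. By Lemma 11 with $w=1$, the output depends on at most $s$ of the remaining planted edges.

Finally, fix the edges outside $Y$ as in $z$, and replace all edges of the $j$-th clique of $\Gamma_a$ by $v_{a,j}$. Property 1 holds. The output of $C$ depends on the variables in $I$ and, for each assignment to them, on at most $s$ further variables. This gives property 2. ∎

### 6.2 Proof of Theorem 4

Let $Q_{k,\ell}$ be the query with free vertices $x_1,\dots,x_k$ and quantified vertices $y_1,\dots,y_\ell$ and $e_{ij}$, for $1\le i<j\le\ell$. The vertex $e_{ij}$ is adjacent to $y_i$, to $y_j$, and to all free vertices.

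**Lemma 17.** For all integers $c,t\ge1$ there are $k$ and $\ell$ with the following property. Consider $Q_{k,\ell}$-colored graphs with classes of size at most $n$. Consider counts of answers to finitely many $\Pi_{t-1,1}$ formulas, in structures with at most $n^c$ elements described by a circuit with at most $n^c$ gates.

Then $\mathsf{cp}(Q_{k,\ell};\cdot)$ cannot be recovered from such counts. Moreover, $n^{o(1)}$ of them do not determine whether some properly colored tuple is a non-answer.

*Proof.* Put $k=c+1$, $\delta=\varepsilon=1$, and $m=\lfloor n^{1/5}\rfloor$. Take $\ell$ from Lemma 16 for the exponent $5ct$. Index the blocks of the matrix by $(i,j,u,u')$, with $i<j\le\ell$ and $u,u'\in[m]$.

We turn the matrix into a colored graph. The class of $x_h$ consists of the rows $(h,\cdot)$. The class of $y_i$ is a copy of $[m]$. The class of $e_{ij}$ consists of the columns of all blocks $(i,j,\cdot,\cdot)$. A column of block $(i,j,u,u')$ is adjacent to $u$ in the class of $y_i$, to $u'$ in the class of $y_j$, and to the rows in which it is 1.

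A tuple $x$ is an answer exactly when the $\ell$-partite graph with edge bits $\omega_b(x)$ has an $\ell$-clique. Apply Theorem 12. Every tuple other than the $x^a$ is then an answer, and $x^a$ has a graph $\Gamma_a$ whose edges are free variables. Make $\Gamma_a$ complete for $a>M'$.

For one assignment to its free variables, a $\Pi_{t-1,1}$ formula is a tree of AND and OR gates with at most $n^{c(t-1)}$ leaves. Each leaf is now an $O(1)$-junta. So the tree is an ordinary circuit with $O(n^{c(t-1)})\le m^{5ct}$ gates. Over all queries and all assignments, there are at most $m^K$ such circuits, for some constant $K$.

Apply Lemma 16 with $r=D+1$. Every count becomes a sum of polynomially many $D$-juntas. The number of non-answers becomes
$$\sum_{a\le M'}\prod_{j\le r}(1-v_{a,j}).$$
Lemma 9 completes the proof. ∎

*Proof of Theorem 4.* The existence of a non-answer to $Q_{k,\ell}$ is expressed by a $\Sigma_2$ sentence, with unary relations for the colors. So Lemma 17 gives item 1.

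For item 2, the circuit from the upper bound in Theorem 1 computes one table for each component of $H-X$. The number of answers is then the number of answers to a quantifier-free formula over these tables and the edge relation. The converse is the lower bound in Theorem 1.

For item 3, we first simulate an arbitrary query $Q_0$, with vertices $v_1,\dots,v_g$ and $g\ge2$, by the $g$-grate. This is the grid construction of [10]. Let $G$ be a $Q_0$-colored graph with classes $V_1,\dots,V_g$.

Give $y_{ij}$ the class $V_i\times V_j$ if $i<j$, and give $y_{ii}$ the class of pairs $(u,u)$ with $u\in V_i$. Join pairs that are consecutive in a grid row if their first entries agree. Join pairs that are consecutive in a grid column if their second entries agree. If $v_iv_j$ is an edge of $Q_0$, isolate those pairs in the class of $y_{ij}$ that are not edges of $G$.

If $v_i$ is free, the class of $x_i$ is $V_i$, matched identically to the class of $y_{ii}$. Otherwise it is a single vertex joined to that entire class. The construction preserves the $\mathsf{cp}$-count. It produces $O(n^2)$ vertices and needs $O(n^4)$ gates.

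Now suppose that $\Delta$ has unbounded lmn and has a reduction with exponent $c$. Take $Q_0=Q_{k,\ell}$ from Lemma 17 for the exponent $2c+5$. By Fact 6(3), some query in $\Delta$ has the required grate as a minor. Combining the simulation, Lemma 14, and the assumed reduction recovers $\mathsf{cp}(Q_0;\cdot)$ within the bounds of Lemma 17. This is a contradiction.

The last statement of item 3 follows because ordered dominating sets are the answers to a $\Pi_{1,1}$ formula. ∎

## 7 Toda's theorem relative to an oracle

A function in $\#\mathrm W[\mathrm P]^O$ counts the accepting paths of a nondeterministic machine with oracle $O$. On an input of length $N$ with parameter $\kappa$, the machine runs in time $f(\kappa)N^{O(1)}$ and uses at most $f(\kappa)\log N$ nondeterministic bits. For a fixed input, each path is a decision tree over the bits of $O$.

**Lemma 18.** Let $c,K\ge1$ be integers, and put $k=4c+3$. Let $z$ be an $n^k\times n^k$ Boolean table. Consider an algorithm that uses at most $n^c$ random bits and at most $n^c$ adaptive queries. Each query returns a sum of at most $n^K$ Boolean decision trees of depth at most $n^c$ in the bits of $z$.

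For large $n$, no such algorithm decides with bounded error whether $z$ has an all-ones row.

*Proof.* Put $r=K+1$, $L=n^{c+1}$, and $W=n^{c+2}$. Over all random strings and all sequences of answers, the algorithm can ask at most $2^L$ different queries. We may assume that no tree reads a cell twice on one path.

In each row $a$, fix $r$ disjoint segments of $W$ cells. Choose one cell of each segment uniformly and independently, and put the variable $v_{a,j}$ in the chosen cell of segment $j$. Set all other cells to 1. The table has an all-ones row exactly when $f_{n^k,r}(v)>0$.

For a query and an input $v$, run the following procedure. Initially no variable is revealed. Suppose some tree has a path that is consistent with the constants and the revealed values, and that reads at least $r$ unrevealed variables. Take the first such path, and reveal the true values of its first $r$ unrevealed variables. Repeat as long as possible.

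We claim that the cells can be chosen so that the procedure stops in fewer than $L$ rounds, for every query and every $v$. Describe a round by four items: the tree, the $r$ times along the path at which the new variables are read, the values that the path assumes for them, and their true values. There are at most $n^K(4n^c)^r$ descriptions of a round.

A query and the descriptions of $L$ rounds determine the $rL$ revealed cells, without knowledge of the random choice. To find them, simulate each tree in turn. Answer with the true value at a cell found in an earlier round, with the assumed value at a listed time, and with 1 otherwise.

For a valid description, these cells lie in distinct segments. So all of them are chosen with probability $W^{-rL}$. By a union bound, the claim fails with probability at most
$$2^L\big(n^K(4n^c/W)^r\big)^L=\big(2\cdot4^r\,n^{K-2r}\big)^L<1 .$$

Fix cells as in the claim. Then $r$ players can simulate each query. They run the procedure, announcing at most $rL$ bits. Every tree then has depth less than $r$ in the unrevealed variables. So the query is a sum of at most $2^rn^K$ Boolean $(r-1)$-juntas, which the players evaluate with $O(\log n)$ bits as in Lemma 9.

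The whole simulation uses $O(n^{2c+1})$ bits. Fact 8 requires $\Omega(n^{k/2})=\Omega(n^{2c+3/2})$ bits, a contradiction. ∎

*Proof of Theorem 5.* Enumerate all quadruples consisting of a reduction machine, a counting machine, and integers $c,K\ge1$. For each quadruple, put $k=4c+3$. On input $(n,k)$, clock both machines at $n^c$ steps, and limit the counting machine to $n^K$ paths.

We treat the quadruples in turn. Choose $n$ so large that Lemma 18 applies and no tuple $(n,x,y)$ has been decided yet. Declare all undecided strings of length at most $n^c$, other than these tuples, to be outside $O$.

The clocked computation is now an algorithm as in Lemma 18. Direct queries to $O$ are decision trees of depth one. So on some table it fails to return the correct answer with probability at least $2/3$. Define $O$ on the tuples $(n,x,y)$ according to this table. Later stages do not change this computation.

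Any fixed-parameter reduction, together with its counting machine, obeys the time bounds for some $c$ independent of $k$, once $n$ is large in terms of $k$. For $k=4c+3$, it also obeys the bound on paths for all sufficiently large $K$. The enumeration contains infinitely many such quadruples, and they are treated at arbitrarily large $n$. Hence the reduction fails on some input. ∎

## 8 Conclusions

Under bounded-depth reductions, the three hard levels of the classification in [10] are distinct, and the hierarchies above them are strict. The dominating star size is exactly the exponent of reducing a query to quantifier-free counting. Two questions remain open.

*Does Theorem 3 hold when the circuit may contain oracle gates for A[t]?*

Theorem 2 gives this for $t=1$. For larger $t$, an oracle gate can find the tuples that we plant, so a different hard distribution is needed. Allowing polynomially many *counting* gates inside the circuit is a much harder problem. Such gates include majority, and the corresponding statement would give new lower bounds for threshold circuits.

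*Does A[2] reduce to #W[P] in the unrelativized world?*

Theorem 5 shows that a positive answer needs a technique that does not relativize. The proof of Toda's theorem relativizes, so a relativizing adaptation of it cannot give one.
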